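\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,geometry,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ber}{{\mathbf b}}
\newcommand{\PK}{{\mathbf p}}
\newcommand{\Un}{{\mathbf u}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf\Large A short proof of the Hasebe--Ueda unimodality theorem for free normal distributions on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the four results of Hasebe and Ueda on the unimodality of $\mu\boxtimes\lambda_t$, where $\lambda_t$ is the free normal distribution on the unit circle. The proof starts from the $\Sigma$-transform and does not use Zhong's density formula. Its main step is the chain rule: the angular derivatives of the Poisson integrals of $\mu\boxtimes\lambda_t$ and of $\mu$ have the same sign at corresponding points of the open disc. As a by-product, the failure of freely strong unimodality of $\lambda_t$ is obtained on the explicit interval $0<t<2\log(1+\sqrt2)$.
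\end{abstract}

\section{Introduction}

The law $\lambda_t$ of free unitary Brownian motion at time $t>0$, introduced by Biane \cite{Bia97}, is the counterpart of the semicircle distribution on the unit circle $\T$. When the motion starts from a unitary with law $\mu$, its law at time $t$ is the {\it free multiplicative convolution} $\mu\boxtimes\lambda_t$. Zhong \cite{Z15} found an implicit formula for the density of this measure and showed that $\lambda_t$ itself is unimodal.

After treating the additive case in \cite{HU18}, Hasebe and Ueda \cite{HU21} used Zhong's formula to prove the following theorem. They obtained part (4) for $t$ below an unspecified constant; the explicit bound comes from the proof given here.

\begin{theorem}\label{A} {\it (See Theorems \ref{free1}--\ref{free4}.)}
\begin{enumerate}[(1)]
\item {\bf Unimodality}: if $\mu$ is symmetric and unimodal, then $\mu\boxtimes\lambda_t$ has both properties for every $t>0$.
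\item {\bf Eventual unimodality}: suppose that $\mu$ is symmetric and carried by the arc $\{e^{i\theta}:|\theta|\le\varphi\}$, where $0<\varphi<\pi/2$, and put $r_\varphi=(\cos\varphi)/4$. Then $\mu\boxtimes\lambda_t$ is unimodal whenever $t\ge\frac{2(1+r_\varphi)}{1-r_\varphi}\log\frac1{r_\varphi}$.
\item {\bf Non-unimodality}: for $\Ber=\frac12(\delta_1+\delta_{-1})$ and every $t>0$, the measure $\Ber\boxtimes\lambda_t$ has a continuous density which is maximal exactly at $1$ and $-1$. In particular it is not unimodal.
\item {\bf Failure of freely strong unimodality}: for every $t\in(0,2\log(1+\sqrt2))$ there is a unimodal $\mu$ such that $\mu\boxtimes\lambda_t$ is not unimodal.
\end{enumerate}
\end{theorem}

The second theorem of \cite{HU21} concerns classical multiplicative convolution $\circledast$. We recover it on the way, again with an explicit constant in the last part. For $0<r<1$ and $\psi\in\R$, let $\PK_{r,\psi}$ be the Poisson kernel with density $p_r(\theta-\psi)$, where
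\[
p_r(\theta)=\frac{1-r^2}{2\pi(1-2r\cos\theta+r^2)},
\]
and write $\PK_r=\PK_{r,0}$.

\begin{theorem}\label{B} {\it (See Theorems \ref{cl1}--\ref{cl4}.)}
\begin{enumerate}[(1)]
\item The class of symmetric unimodal probability measures on $\T$ is closed under $\circledast$.
\item {\bf Eventual unimodality}: for $\mu$ as in Theorem \ref{A}(2) and $r\le r_\varphi$, the measure $\PK_{r,\psi}\circledast\mu$ is unimodal.
\item {\bf Non-unimodality}: the density of $\PK_{r,\psi}\circledast\Ber$ is maximal exactly at $\pm e^{i\psi}$, so this measure is never unimodal.
\item {\bf Failure of strong unimodality}: for $\sqrt2-1<r<1$ there is a unimodal $\nu$ such that $\PK_{r,\psi}\circledast\nu$ is not unimodal.
\end{enumerate}
\end{theorem}

The proof in \cite{HU21} takes place on the boundary of the range of the subordination function. It needs Zhong's description of that curve, the analyticity of the density, a count of level sets, a smoothing lemma and the derivative of the implicit function defining the curve. The sequel by Hasebe, Ueda and Wang \cite{HUW} on the positive half-line also rests on a density formula and level sets.

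None of these tools is used here. Parts (1) and (2) of Theorem \ref{A} are proved inside the open disc, from the single identity \eqref{key}. Part (3) is read off from an explicit inverse function. For part (4) we observe that, near the Haar measure, free convolution with $\lambda_t$ is to first order classical convolution with $\PK_{e^{-t/2}}$. A density with three steps then gives a counterexample.

Several ingredients come from earlier work. The subordination formula of Lemma \ref{sub} is known from Biane \cite{Bia98} and Zhong \cite{Z14}. It solves a complex Burgers equation by characteristics (see e.g.\ \cite{HS}), and \eqref{key} comes from the familiar formula for the slope along a characteristic. Detecting unimodality by the sign of an imaginary part goes back to Isii \cite{Isi}; see \cite[Theorem 7.16]{FHS} for the circle and \cite{HUW} for the half-line. Mixtures of uniform laws are Khintchine's device. From \cite{HU21} we keep the comparison of endpoints in Theorem \ref{cl1}, the pairing of conjugate points in Theorem \ref{cl2} and the lower bound on the Poisson kernel in Theorem \ref{free2}. The constant $\sqrt2-1$, and the idea of testing the concavity of $\log|p_r'|$, come from Goodman and Saff \cite{GS} and Ruscheweyh and Salinas \cite{RS89,RS92}; see Remark \ref{rem}. Whatever we need from these sources is proved below.

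Section \ref{sec2} contains the key identity and Section \ref{sec3} a criterion for symmetric unimodality. Both theorems are proved in Section \ref{sec4}.

\section{Preliminaries on free multiplicative convolution}\label{sec2}

\subsection{Herglotz transform and $\Sigma$-transform}

All measures are probability measures on $\T$. Densities are taken with respect to $d\theta$ and regarded as $2\pi$-periodic functions. Let $\D$ be the open unit disc and $\D^+=\{z\in\D:\Im z>0\}$. For $z\in\D$ put
\[
H_\mu(z)=\int_\T\frac{1+\xi z}{1-\xi z}\,\mu(d\xi)=1+2\sum_{n\ge1}z^n\int_\T\xi^n\,\mu(d\xi),
\qquad K_\mu(z)=zH_\mu'(z).
\]
Then $\Re H_\mu>0$, and
\begin{equation}\label{poisson}
\PK_r\circledast\mu\ \text{ has the density }\ \frac1{2\pi}\Re H_\mu(re^{-i\theta}).
\end{equation}
These measures tend weakly to $\mu$ as $r\to1$. In particular, if $\Re H_\mu$ extends continuously to $\T$, then the same expression with $r=1$ is a density of $\mu$.

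The measure $\mu\boxtimes\nu$ is the law of the product of two free unitaries with laws $\mu$ and $\nu$. Let $\eta_\mu=(H_\mu-1)/(H_\mu+1)$. If the first moment of $\mu$ is nonzero, then $\eta_\mu$ is invertible near $0$, and one sets $\Sigma_\mu(u)=\eta_\mu^{-1}(u)/u$. We use only two standard facts \cite{V87,BV92}:
\begin{itemize}
\item each moment of $\mu\boxtimes\nu$ is a polynomial in the moments of $\mu$ and $\nu$;
\item if $\mu$ and $\nu$ have nonzero first moments, then so does $\mu\boxtimes\nu$, and $\Sigma_{\mu\boxtimes\nu}=\Sigma_\mu\Sigma_\nu$ near $0$.
\end{itemize}
The free normal distribution is defined by $\Sigma_{\lambda_t}(u)=\exp\bigl(\frac t2\cdot\frac{1+u}{1-u}\bigr)$.

\subsection{Subordination and its derivative}

Given $\mu$ and $t>0$, we write throughout
\begin{equation}\label{def}
\mu_t=\mu\boxtimes\lambda_t,\qquad \omega(z)=z\,e^{-\frac t2H_{\mu_t}(z)},\qquad \Phi(w)=w\,e^{\frac t2H_\mu(w)}.
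\end{equation}
Since $|\omega(z)|\le|z|$, the function $\omega$ maps $\D$ into itself.

\begin{lemma}\label{sub}
For $z\in\D$ we have $H_{\mu_t}(z)=H_\mu(\omega(z))$, and hence $\Phi(\omega(z))=z$.
\end{lemma}

\begin{proof}
If the first moment of $\mu$ is nonzero, then
\[
\eta_{\mu_t}^{-1}(u)=\eta_\mu^{-1}(u)\exp\Bigl(\frac t2\cdot\frac{1+u}{1-u}\Bigr)
\]
near $0$. Substituting $u=\eta_{\mu_t}(z)$ gives $\eta_\mu^{-1}(\eta_{\mu_t}(z))=\omega(z)$. This is the claim for small $z$, and the identity theorem extends it to $\D$. If the first moment is zero, apply this to $(1-\epsilon)\mu+\epsilon\delta_1$ and let $\epsilon\to0$. All moments converge, so both Herglotz transforms converge locally uniformly.
\end{proof}

A measure is {\it symmetric} if it is invariant under complex conjugation, or equivalently if its Herglotz transform has real Taylor coefficients.

\begin{lemma}\label{sign}
For $z\in\D$ we have
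\begin{equation}\label{key}
\Im K_{\mu_t}(z)=\frac{\Im K_\mu(\omega(z))}{\bigl|1+\frac t2K_\mu(\omega(z))\bigr|^2}.
\end{equation}
If $\mu$ is symmetric, then $\mu_t$ is symmetric and $\omega(\D^+)\subset\D^+$.
\end{lemma}

\begin{proof}
Let $A=K_{\mu_t}(z)$ and $B=K_\mu(\omega(z))$. Since $z\omega'(z)=\omega(z)(1-\frac t2A)$, differentiating Lemma \ref{sub} gives $A=B(1-\frac t2A)$, that is, $A(1+\frac t2B)=B$. This excludes $B=-2/t$. Thus $A=B/(1+\frac t2B)$, and \eqref{key} follows.

If $\mu$ is symmetric, then $\Phi$ has real Taylor coefficients. So does its local inverse $\omega$, and so does $H_{\mu_t}=H_\mu\circ\omega$. Moreover, if $\omega(z)$ is real, then $z=\Phi(\omega(z))$ is real. Hence $\Im\omega$ has constant sign on $\D^+$, and the sign is positive because $\omega'(0)=e^{-t/2}>0$.
\end{proof}

\section{Symmetric unimodal measures on the unit circle}\label{sec3}

\begin{definition}
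A measure on $\T$ is {\it unimodal} if it equals $c\delta_{e^{i\beta}}+f(\theta)\,d\theta$, where $c\ge0$ and, for some $\alpha\in[\beta-2\pi,\beta]$, the function $f$ is non-decreasing on $(\alpha,\beta)$ and non-increasing on $(\beta,\alpha+2\pi)$. The point $e^{i\beta}$ is called a {\it mode}. A measure is {\it strongly unimodal} (resp.\ {\it freely strongly unimodal}) if $\circledast$-convolution (resp.\ $\boxtimes$-convolution) with it preserves unimodality.
\end{definition}

Let $\cS$ be the set of measures $c\delta_1+f(\theta)\,d\theta$ with $f$ even and non-increasing on $(0,\pi)$. Its members are symmetric and unimodal, and $\PK_r\in\cS$. For $0<a\le\pi$ let $\Un_a$ be the uniform distribution on $\{e^{i\theta}:|\theta|\le a\}$, and let $\Un_0=\delta_1$.

\begin{lemma}\label{mix}
The set $\cS$ consists of the mixtures $\int\Un_a\,m(da)$, where $m$ is a probability measure on $[0,\pi]$. It is convex and weakly closed. Every symmetric unimodal measure belongs to $\cS$, possibly after a rotation by $\pi$.
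\end{lemma}

\begin{proof}
Mixtures clearly lie in $\cS$, and the converse follows from $f=\int_0^\infty 1_{\{f>s\}}\,ds$. Thus $\cS$ is a continuous affine image of the compact convex set of all $m$.

For a symmetric unimodal measure, the sets $\{f>s\}$ are, up to null sets, nested symmetric arcs. Those of length in $(0,2\pi)$ therefore have a common centre, $1$ or $-1$, and their closures contain the mode. If there is an atom, then it sits at the mode, which by symmetry is $1$ or $-1$ and so is that centre. Rotating the centre to $1$ gives a member of $\cS$.
\end{proof}

\begin{lemma}\label{crit}
Let $\mu$ be symmetric. Then $\PK_r\circledast\mu\in\cS$ if and only if $\Im K_\mu(re^{i\theta})\ge0$ for $0<\theta<\pi$. If $\Im K_\mu\ge0$ on $\D^+$, then $\mu\in\cS$.
\end{lemma}

\begin{proof}
The density in \eqref{poisson} is even, and its derivative is $-\frac1{2\pi}\Im K_\mu(re^{i\theta})$. For the last statement, let $r\to1$ and use that $\cS$ is weakly closed.
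\end{proof}

\section{Main results}\label{sec4}

We treat classical convolution in Sections \ref{s1}--\ref{s3} and free convolution in Sections \ref{s4}--\ref{s6}. Rotating one factor rotates either convolution by the same angle. We may therefore take $\psi=0$, and by Lemma \ref{mix} it suffices to prove part (1) of each theorem for measures in $\cS$.

\subsection{Classical convolution of symmetric unimodal measures}\label{s1}

We begin with the circular version of Wintner's theorem \cite{W36}.

\begin{theorem}\label{cl1}
If $\mu,\nu\in\cS$, then $\mu\circledast\nu\in\cS$.
\end{theorem}

\begin{proof}
By Lemma \ref{mix} it is enough to consider $\Un_a\circledast\Un_b$ with $a,b\in(0,\pi]$. Its density is the even function $\frac1{4ab}\int_{\theta-b}^{\theta+b}\chi(x)\,dx$, where $\chi(x)=1_{\{\cos x\ge\cos a\}}$. For $0<\theta<\pi$ we have $\cos(\theta-b)-\cos(\theta+b)=2\sin\theta\sin b\ge0$. Hence $\chi(\theta+b)\le\chi(\theta-b)$, and the density is non-increasing on $(0,\pi)$.
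\end{proof}

\subsection{Eventual unimodality and non-unimodality for Poisson kernels}\label{s2}

\begin{theorem}\label{cl2}
Let $\mu$ be as in Theorem \ref{A}(2). Then $\Im K_\mu(w)\ge0$ for all $w\in\D^+$ with $|w|\le r_\varphi$. Consequently $\PK_r\circledast\mu\in\cS$ for $r\le r_\varphi$.
\end{theorem}

\begin{proof}
Write $y=\Re\xi$ and $q=(w+w^{-1}-2y)^{-1}$. Averaging over $\xi$ and $\bar\xi$ gives $H_\mu(w)=\int(w^{-1}-w)\,q\,\mu(d\xi)$. Differentiating, and then using $w+w^{-1}=q^{-1}+2y$, we get
\[
K_\mu(w)=\int\bigl[(w-w^{-1})^2q^2-(w+w^{-1})q\bigr]\mu(d\xi)=\int\bigl[2yq-4(1-y^2)q^2\bigr]\mu(d\xi).
\]
The last integrand has imaginary part $2\,[\,y-4(1-y^2)\Re q\,]\Im q$. Here $\Im q>0$, because $\Im(w+w^{-1})<0$ on $\D^+$. The bracket is nonnegative too, since on the support of $\mu$ we have $|w|\le y/4$, and so
\[
\frac1{|q|}\ge\frac4y-\frac y4-2y\ge\frac{4(1-y^2)}y .
\]
The second statement follows from Lemma \ref{crit}.
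\end{proof}

\begin{theorem}\label{cl3}
The density of $\PK_r\circledast\Ber$ is maximal exactly at $\pm1$, and hence is not unimodal.
\end{theorem}

\begin{proof}
Since $H_\Ber(w)=(1+w^2)/(1-w^2)$, the density is $p_{r^2}(2\theta)$, which is maximal exactly when $e^{i\theta}=\pm1$. The maximum points of a continuous unimodal density form a connected set.
\end{proof}

\subsection{Failure of strong unimodality of Poisson kernels}\label{s3}

Call a $C^1$ function on $\T$ {\it oscillating} if its derivative has strictly alternating signs at four points $0<\theta_1<\theta_2<\theta_3<\theta_4<\pi$. An oscillating density is not unimodal, because the derivative of a unimodal one is nonnegative on an arc and nonpositive on the complementary arc.

\begin{theorem}\label{cl4}
For $\sqrt2-1<r<1$ there is a unimodal measure $\nu$ such that the density of $\PK_r\circledast\nu$ is oscillating.
\end{theorem}

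\begin{proof}
Put $p=p_r$ and $\kappa=4r/(1+r^2)<2$. For $0<a<1/2$, let $\nu$ have density proportional to
\[
\kappa a\,1_{(0,a)}+1_{(a,2\pi-a)}+2\cdot1_{(2\pi-a,2\pi)} .
\]
This is non-decreasing on $(0,2\pi)$, so $\nu$ is unimodal. Up to a positive factor, the derivative of the density of $\PK_r\circledast\nu$ is
\[
p(\theta+a)-2p(\theta)+p(\theta-a)+\kappa a\,[p(\theta)-p(\theta-a)]=a^2\,[p''(\theta)+\kappa p'(\theta)]+O(a^3).
\]
Since $a$ may be taken small, it suffices to show that $p''+\kappa p'$ has alternating signs at four points of $(0,\pi)$. On this interval $p'<0$ and $p''+\kappa p'=p'\ell$, where
\[
\ell(\theta)=\kappa+\cot\theta-\frac{4r\sin\theta}{1-2r\cos\theta+r^2}.
\]
We have $\ell(0+)=+\infty$, $\ell(\pi-)=-\infty$, $\ell(\pi/2)=0$ and $\ell'(\pi/2)=8r^2/(1+r^2)^2-1$. The last number is positive for $\sqrt2-1<r<1$. Hence $\ell$ takes the signs $+,-,+,-$ in this order.
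\end{proof}

\begin{remark}\label{rem}
A measure $\mu$ other than the Haar measure is unimodal exactly when $H_\mu$ is univalent with vertically convex range \cite[Remark 7.17]{FHS}. Goodman and Saff \cite{GS} showed that this property of a function $F$ need not pass to $F(rz)$ when $r>\sqrt2-1$. Ruscheweyh and Salinas \cite{RS89} proved that it does pass when $r\le\sqrt2-1$. Thus Theorem \ref{cl4} is a probabilistic form of the former result, and its constant is sharp by the latter. We do not use these facts.
\end{remark}

\subsection{Unimodality and eventual unimodality for $\mu\boxtimes\lambda_t$}\label{s4}

\begin{theorem}\label{free1}
If $\mu\in\cS$, then $\mu\boxtimes\lambda_t\in\cS$ for every $t>0$.
\end{theorem}

\begin{proof}
By Theorem \ref{cl1} we have $\PK_r\circledast\mu\in\cS$ for all $r$, so $\Im K_\mu\ge0$ on $\D^+$ by Lemma \ref{crit}. By Lemma \ref{sign}, the measure $\mu_t$ is symmetric and $\Im K_{\mu_t}\ge0$ on $\D^+$. Lemma \ref{crit} now gives $\mu_t\in\cS$.
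\end{proof}

\begin{theorem}\label{free2}
If $\mu$ and $t$ are as in Theorem \ref{A}(2), then $\mu\boxtimes\lambda_t\in\cS$.
\end{theorem}

\begin{proof}
For $|w|=r_\varphi$ we have $\Re H_\mu(w)=\int\frac{1-|w|^2}{|1-\xi w|^2}\,\mu(d\xi)\ge\frac{1-r_\varphi}{1+r_\varphi}$, so the assumption on $t$ gives $|\Phi(w)|\ge1$. As $|\Phi(\omega(z))|=|z|<1$, the connected set $\omega(\D)$ misses this circle. Since it contains $0$, we get $|\omega|<r_\varphi$ on $\D$. By Theorem \ref{cl2} and Lemma \ref{sign}, the measure $\mu_t$ is symmetric and $\Im K_{\mu_t}\ge0$ on $\D^+$. Apply Lemma \ref{crit}.
\end{proof}

\subsection{Non-unimodality for $\Ber\boxtimes\lambda_t$}\label{s5}

\begin{theorem}\label{free3}
For every $t>0$, the measure $\Ber\boxtimes\lambda_t$ has a continuous density which is maximal exactly at $\pm1$. Hence it is not unimodal.
\end{theorem}

\begin{proof}
For $\mu=\Ber$, the function $\Phi(w)=w\exp\bigl(\frac t2\cdot\frac{1+w^2}{1-w^2}\bigr)$ is analytic on $\mathbb C\setminus\{\pm1\}$. Fix $\zeta\in\T$. The set of limit points of $\omega(z)$ as $z\to\zeta$ is a decreasing intersection of compact connected sets, so it is connected. It lies in the countable set $\Phi^{-1}(\{\zeta\})\cup\{\pm1\}$, so it is a single point, and this point is not $0$. Thus $\omega$ extends continuously to the closed disc, without zeros on $\T$. By \eqref{def} and \eqref{poisson}, the measure $\Ber\boxtimes\lambda_t$ has the continuous density
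\[
-\frac1{\pi t}\log|\omega(e^{-i\theta})|.
\]

It remains to minimize $|\omega|$ on $\T$. The function $\Phi$ is an odd increasing bijection from $(-1,1)$ onto $\R$; let $\rho\in(0,1)$ satisfy $\Phi(\rho)=1$. Since $\omega$ is real on $(-1,1)$, we have $\omega(\pm1)=\pm\rho$. If $|w|\le\rho$ and $w\ne\pm\rho$, then $\Re H_\Ber(w)=1+2\sum_{n\ge1}\Re w^{2n}<H_\Ber(\rho)$, and so $|\Phi(w)|<1$. Therefore $|\omega(\zeta)|\le\rho$ forces $\omega(\zeta)=\pm\rho$, that is, $\zeta=\Phi(\pm\rho)=\pm1$.
\end{proof}

\subsection{Failure of freely strong unimodality}\label{s6}

\begin{theorem}\label{free4}
If $0<t<2\log(1+\sqrt2)$, then $\lambda_t$ is not freely strongly unimodal.
\end{theorem}

\begin{proof}
The number $r=e^{-t/2}$ exceeds $\sqrt2-1$. Take $\nu$ from Theorem \ref{cl4}, and let $\mu=(1-\epsilon)\frac{d\theta}{2\pi}+\epsilon\nu$ with $0<\epsilon<1$. This measure is unimodal and $H_\mu=1-\epsilon+\epsilon H_\nu$. Denote its functions \eqref{def} by $\omega_\epsilon$ and $\Phi_\epsilon$, and fix $1<R<R'<1/r$. As $\epsilon\to0$,
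\[
\Phi_\epsilon(w)=\frac wr\,e^{\frac{t\epsilon}2(H_\nu(w)-1)}\longrightarrow\frac wr\qquad\text{uniformly for }|w|\le rR'.
\]
By Rouch\'e's theorem, for small $\epsilon$ and all $|z|<R$ the equation $\Phi_\epsilon(w)=z$ has exactly one root in $|w|<rR'$, counted with multiplicity. This root is analytic in $z$ and equals $\omega_\epsilon(z)$ near $0$. Thus $\omega_\epsilon$ continues analytically to $|z|<R$, and the displayed limit shows that $\omega_\epsilon(z)\to rz$ uniformly there. Consequently $H_\nu(\omega_\epsilon(z))\to H_\nu(rz)$ uniformly on $\T$, together with the first derivatives.

By Lemma \ref{sub}, the density of $\mu\boxtimes\lambda_t$ is $\frac{1-\epsilon}{2\pi}+\epsilon g_\epsilon$, where
\[
g_\epsilon(\theta)=\frac1{2\pi}\Re H_\nu(\omega_\epsilon(e^{-i\theta})).
\]
We have just seen that $g_\epsilon$ converges in $C^1$ to the density of $\PK_r\circledast\nu$, which is oscillating. Hence $g_\epsilon$ is oscillating for small $\epsilon$, and $\mu\boxtimes\lambda_t$ is not unimodal.
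\end{proof}

We do not claim that the constant $2\log(1+\sqrt2)$ is optimal.

\begin{thebibliography}{99}

\bibitem{BV92} H. Bercovici and D. Voiculescu, L\'evy--Hin\v cin type theorems for multiplicative and additive free convolution, {\it Pacific J. Math.} {\bf 153} (1992), 217--248.

\bibitem{Bia97} P. Biane, Free Brownian motion, free stochastic calculus and random matrices, in: {\it Free Probability Theory}, Fields Inst. Commun. {\bf 12} (1997), 1--19.

\bibitem{Bia98} P. Biane, Processes with free increments, {\it Math. Z.} {\bf 227} (1998), 143--174.

\bibitem{FHS} U. Franz, T. Hasebe and S. Schlei{\ss}inger, Monotone increment processes, classical Markov processes, and Loewner chains, {\it Dissertationes Math.} {\bf 552} (2020). Numbering as cited in \cite{HU21}.

\bibitem{GS} A. W. Goodman and E. B. Saff, On univalent functions convex in one direction, {\it Proc. Amer. Math. Soc.} {\bf 73} (1979), 183--187.

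\bibitem{HU18} T. Hasebe and Y. Ueda, Large time unimodality for classical and free Brownian motions with initial distributions, {\it ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 15} (2018), 353--374.

\bibitem{HU21} T. Hasebe and Y. Ueda, Unimodality for free multiplicative convolution with free normal distributions on the unit circle, {\it J. Operator Theory} {\bf 85} (2021), 21--43; arXiv:1903.05327.

\bibitem{HUW} T. Hasebe, Y. Ueda and J.-C. Wang, Log-unimodality for free positive multiplicative Brownian motion, arXiv:2009.13848.

\bibitem{HS} I. Hotta and S. Schlei{\ss}inger, Limits of radial multiple SLE and a Burgers--Loewner differential equation, arXiv:1904.02556.

\bibitem{Isi} K. Isii, Note on a characterization of unimodal distributions, {\it Ann. Inst. Statist. Math.} {\bf 9} (1957), 173--184.

\bibitem{RS89} S. Ruscheweyh and L. C. Salinas, On the preservation of direction-convexity and the Goodman--Saff conjecture, {\it Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 14} (1989), 63--73.

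\bibitem{RS92} S. Ruscheweyh and L. C. Salinas, On the preservation of periodic monotonicity, {\it Constr. Approx.} {\bf 8} (1992), 129--140.

\bibitem{V87} D. Voiculescu, Multiplication of certain non-commuting random variables, {\it J. Operator Theory} {\bf 18} (1987), 223--235.

\bibitem{W36} A. Wintner, On a class of Fourier transforms, {\it Amer. J. Math.} {\bf 58} (1936), 45--90.

\bibitem{Z14} P. Zhong, Free Brownian motion and free convolution semigroups: multiplicative case, {\it Pacific J. Math.} {\bf 269} (2014), 219--256.

\bibitem{Z15} P. Zhong, On the free convolution with a free multiplicative analogue of the normal distribution, {\it J. Theoret. Probab.} {\bf 28} (2015), 1354--1379.

\end{thebibliography}

\end{document}
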